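\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\par\medskip}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CO}{{\cal O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\title{Szenes formula from the Cauchy formula\\ at singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:}
We give a short, self-contained proof of the Szenes residue formula, in the
trace form due to Brion and Vergne. The Fourier coefficients of the residue
side are values of a multidimensional Cauchy formula, and the identity
$\Tr(AB)=\Tr(BA)$ evaluates them at regular and singular points alike. The
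same argument gives the kernel formula for Eisenstein series.

\section{Introduction}

Let $f$ be a rational function of $r$ variables whose poles lie on a finite
union of rational hyperplanes through the origin. Call a point regular if it
is on none of these hyperplanes, and form the series
$$
\sum_{n\in\Z^r,\ n\ {\rm regular}} e^{\langle t,2i\pi n\rangle}f(2i\pi n).
$$
For $r=1$ and $f(z)=z^{-k}$, this is a Bernoulli polynomial in the fractional
part of $t$, up to a constant factor. For arrangements defined by root systems,
such series occur in Witten's formula for volumes of moduli spaces of flat
connections \cite{W}. A.~Szenes (\cite{S}, Theorem 4.4) proved that the series
is always piecewise polynomial in $t$, and wrote it as a sum of iterated
residues. M.~Brion and M.~Vergne (\cite{BV2}, Theorem 27) recast his formula as
the trace of an operator on the space of simple fractions. Our purpose is to
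give a simpler proof of their theorem.

The earlier proofs that we know follow two routes. Szenes argues by induction
on the number of hyperplanes, following both the series and a no-broken-circuit
basis through deletion and restriction. The appendix of \cite{BBV} also proceeds
by deletion and restriction, after a change of lattice. Brion and Vergne first
evaluate the Eisenstein series, in which the sum runs over a whole translated
lattice. They then study the singularities of the partial sums over
intersections of hyperplanes, and remove these sums using a diagonal basis
adapted to each hyperplane. (A different evaluation, by a generating function,
is given in \cite{KMT}.)

We start from the residue side and compute its Fourier coefficients. The
coefficient of index $n$ is the value at $y=2i\pi n$ of a trace $K_y(f)$ in
which the lattice no longer appears. For regular $y$, this trace is evaluated
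by the Cauchy formula of \cite{BV1}, Proposition 8. We need to know that it is
zero at all other points. Both facts come from one identity,
$$
K_y(g)=\alpha(y)\,K_y(g/\alpha),
$$
where $\alpha$ is the equation of one of the hyperplanes and $g$ is the inverse
of a product of such equations spanning all linear forms (Lemma \ref{key}).
So we use no partial Eisenstein series, no deletion and restriction, no change
of lattice and no special basis. The origin may be replaced by any point at no
extra cost, and this yields the kernel formula for Eisenstein series
(\cite{BV2}, Theorem 19) at the same time. A formula containing both cases was
stated by Szenes in \cite{S2}, Section 3.

Several ingredients are borrowed. The residue along a wall and Proposition
\ref{dec} come from \cite{BV1}, and Lemma \ref{simple} is Lemma 18 of
\cite{BV2}. We reprove them in a few lines, so that no result is quoted without
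proof in the argument. Decay of order two along a line, which makes Lemma
\ref{key} work, is also behind the continuity criterion of \cite{BV1} and the
vanishing in Lemma 11 of \cite{BV2}. Our contribution is the reduction of the
whole theorem to Lemma \ref{key}, and the proof of that lemma by cyclicity of
the trace.

In one variable the method is classical (see for instance \cite{BBV},
Section 1.2, and \cite{BBDKV}). Since
$$
\int_0^1\frac{e^{tz}}{1-e^z}\,e^{-2i\pi nt}\,dt=\frac{1}{2i\pi n-z},
$$
the function $\Res_{z=0}\frac{e^{tz}}{z^k(1-e^z)}$ of $t\in\,]0,1[$ has the
Fourier coefficients
$$
\Res_{z=0}\frac{1}{z^k(y-z)},\qquad y=2i\pi n.
$$
For $k\geq1$, this residue is $y^{-k}$ if $y\neq0$, and it is $0$ if $y=0$.
Thus the residue itself discards the forbidden term $n=0$. We show in Section 2
that the same happens in any dimension.

\section{Cauchy formula}

Let $V$ be a complex vector space of dimension $r$, and let $\Delta$ be a finite
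set of non-zero linear forms which spans $V^*$. A point $y\in V$ is
{\bf regular} if $\alpha(y)\neq0$ for all $\alpha\in\Delta$, and {\bf singular}
otherwise. Let $R_\Delta$ be the ring of rational functions on $V$ whose
denominator is a product of elements of $\Delta$. We write $\partial(u)$ for
the derivative along $u\in V$, and $\partial(V)R_\Delta$ for the span of all
such derivatives of elements of $R_\Delta$.

For a finite sequence $\kappa$ in $\Delta$, repetitions allowed, put
$$
\phi_\kappa=\frac1{\prod_{\alpha\in\kappa}\alpha}.
$$
We say that $\kappa$ is {\bf generating} if it spans $V^*$. The {\bf simple
fractions} are the $\phi_\sigma$, where $\sigma\subset\Delta$ is a basis of
$V^*$. They span a finite dimensional space $S_\Delta$.

A {\bf wall} is a hyperplane $W$ of $V^*$ spanned by elements of $\Delta$. For
each wall, fix $v_W\in V$ such that $W=v_W^\perp$. The set $\Delta\cap W$ spans
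the dual of $V/\C v_W$. We abbreviate the corresponding spaces
$R_{\Delta\cap W}$, $S_{\Delta\cap W}$ to $R_W$, $S_W$, and view them inside
$R_\Delta$. For $f\in R_\Delta$, set
$$
(c_Wf)(z)=\mbox{the coefficient of $s^{-1}$ in the expansion of
$f(z+sv_W)$ at $s=\infty$}.
$$

\begin{lemma}\label{wall}
1) The map $c_W$ sends $R_\Delta$ to $R_W$. It is $R_W$-linear and commutes
with every $\partial(u)$.

2) If at least two terms of $\kappa$ are outside $W$, then $c_W\phi_\kappa=0$.

3) We have $c_WS_\Delta\subset S_W$ and, for $\alpha\in V^*$ and
$\phi\in S_\Delta$,
\begin{equation}\label{sum}
\alpha\phi=\sum_W\alpha(v_W)\,c_W\phi .
\end{equation}
\end{lemma}

\begin{proof}
1) Linearity over $R_W$ and commutation with derivatives are clear. For
$\alpha\notin W$, the expansion of $1/\alpha(z+sv_W)$ has coefficients
polynomial in $z$. So the denominator of $c_Wf$ involves only $\Delta\cap W$.
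Moreover $\partial(v_W)c_Wf$ is the coefficient of $s^{-1}$ in
$\frac{d}{ds}f(z+sv_W)$, hence zero. Thus $c_Wf\in R_W$.

2) In this case $\phi_\kappa(z+sv_W)=O(s^{-2})$.

3) Take $\phi=\phi_\sigma$ with $\sigma=\{\alpha_1,\ldots,\alpha_r\}$. By 2),
only the $r$ walls $W_j$ spanned by $\sigma\setminus\{\alpha_j\}$ contribute,
and $c_{W_j}\phi=\alpha_j\phi/\alpha_j(v_{W_j})\in S_{W_j}$. The vectors
$v_{W_j}/\alpha_j(v_{W_j})$ form the basis dual to $\sigma$. So (\ref{sum}) is
the expansion of $\alpha$ in the basis $\sigma$, multiplied by $\phi$.
\end{proof}

The next statement (\cite{BV1}, Propositions 7 and 12) defines the
{\bf Jeffrey-Kirwan residue} $\Res_\Delta$.

\begin{proposition}\label{dec}
We have $R_\Delta=\partial(V)R_\Delta\oplus S_\Delta$. The resulting
projections $\Res_\Delta:R_\Delta\to S_\Delta$ and $\Res_W:R_W\to S_W$ satisfy
\begin{equation}\label{comm}
c_W\Res_\Delta=\Res_W c_W .
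\end{equation}
\end{proposition}

\begin{proof}
Order $\Delta$, and consider a fraction $P/\prod\alpha^{n_\alpha}$ with $P$ a
polynomial. If the forms in the denominator are dependent, one of them is a
combination $\beta=\sum a_\alpha\alpha$ of later ones. Multiplication by
$1=\sum a_\alpha\alpha/\beta$ gives fractions with the same $\sum n_\alpha$ and
a lexicographically larger $(n_\alpha)$, so this process stops. Hence
$R_\Delta$ is spanned by the monomials
$\prod_{\alpha\in\sigma}\alpha^{k_\alpha}$, with $\sigma$ a basis and
$k_\alpha\in\Z$. Such a monomial is a derivative unless all $k_\alpha=-1$.
Thus $R_\Delta=\partial(V)R_\Delta+S_\Delta$.

By Lemma \ref{wall}, $c_W$ sends derivatives to derivatives and $S_\Delta$ to
$S_W$. If $\phi\in S_\Delta\cap\partial(V)R_\Delta$, then all $c_W\phi$ vanish
by induction on $r$ (the case $r=0$ is trivial), and $\phi=0$ by (\ref{sum}).
So the sum is direct. As $c_W$ respects both summands, (\ref{comm}) follows.
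\end{proof}

By Euler's identity, $\Res_\Delta$ kills homogeneous functions of degree other
than $-r$. Let $\CO_\Delta$ be the ring of germs $h/Q$, with $h$ holomorphic at
$0$ and $Q$ a product of elements of $\Delta$. We extend $\Res_\Delta$ to
$\CO_\Delta$ by applying it to the homogeneous component of degree $-r$. For
fixed $Q$, it involves only finitely many Taylor coefficients of $h$.

For $g\in R_\Delta$ and any $y\in V$, put $g^y(z)=g(y-z)$. Each $\alpha(y-z)$
is either $-\alpha(z)$ or invertible at $z=0$, so $g^y\in\CO_\Delta$.

\begin{definition}
The {\bf Cauchy trace} of $f\in R_\Delta$ at $y\in V$ is
$$
K_y(f)=\Tr_{S_\Delta}\big(\phi\mapsto\Res_\Delta(f\phi^y)\big).
$$
\end{definition}

\begin{lemma}\label{key}
Let $g=\phi_\kappa$ with $\kappa$ generating. For all $\alpha\in\Delta$ and
$y\in V$,
$$
K_y(g)=\alpha(y)\,K_y(g/\alpha).
$$
\end{lemma}

\begin{proof}
Put $f=g/\alpha$. For each wall, define $A_W:S_W\to S_\Delta$ by
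$A_W\psi=\Res_\Delta(f\psi^y)$. Since $\alpha(y)-\alpha(z)=\alpha(y-z)$,
formula (\ref{sum}) gives, for $\phi\in S_\Delta$,
$$
(\alpha(y)f-g)\,\phi^y=f\,(\alpha\phi)^y=\sum_W\alpha(v_W)\,f\,(c_W\phi)^y.
$$
Taking residues and traces, we get
$$
\alpha(y)K_y(f)-K_y(g)=\sum_W\alpha(v_W)\Tr_{S_\Delta}(A_Wc_W)
=\sum_W\alpha(v_W)\Tr_{S_W}(c_WA_W).
$$
We claim that $c_WA_W=0$ whenever $\alpha(v_W)\neq0$. The denominator of $f$
then has two factors outside $W$, namely $\alpha$ and a term of $\kappa$. So
$c_Wf=0$. Let $\psi\in S_W$. As $f$ is homogeneous,
$A_W\psi=\Res_\Delta(f\chi)$ for one homogeneous component $\chi$ of $\psi^y$,
and $\chi\in R_W$. By (\ref{comm}),
$$
c_WA_W\psi=\Res_W\big(c_W(f\chi)\big)=\Res_W(\chi\,c_Wf)=0 .
$$
\end{proof}

\begin{theorem}\label{cauchy}
(Cauchy formula). If $\kappa$ is generating, then
$$
K_y(\phi_\kappa)=
\begin{cases}
\phi_\kappa(y)&\mbox{if $y$ is regular,}\\
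0&\mbox{if $y$ is singular.}
\end{cases}
$$
\end{theorem}

\begin{proof}
If $y$ is singular, apply Lemma \ref{key} with $\alpha\in\Delta$ such that
$\alpha(y)=0$. If $y$ is regular, the lemma lets us remove terms of $\kappa$
until only a basis $\sigma$ is left. Then $\phi^y$ is holomorphic at $0$, so
$\Res_\Delta(\phi_\sigma\phi^y)=\phi(y)\phi_\sigma$. The operator
$\phi\mapsto\phi(y)\phi_\sigma$ has trace $\phi_\sigma(y)$.
\end{proof}

For example, let $\Delta=\{z_1,z_2,z_1+z_2\}$ and $y=(1,0)$. A basis of
$S_\Delta$ is $\phi_1=\frac1{z_1z_2}$, $\phi_2=\frac1{z_1(z_1+z_2)}$. For
$f=\phi_2$, the operator $\phi\mapsto\Res_\Delta(f\phi^y)$ sends $\phi_1$ to
$\phi_2-\phi_1$ and fixes $\phi_2$. Its trace is $0$, although $f(y)=1$.

\bigskip

Traces of this kind can be written with iterated residues. This is used only
to put the final result in the form given by Szenes. For an ordered basis
$o\sigma=(\alpha_1,\ldots,\alpha_r)$ in $\Delta$, set $z_j=\alpha_j(z)$ and
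$\Res^{o\sigma}=\Res_{z_1=0}\cdots\Res_{z_r=0}$. This linear form on
$\CO_\Delta$ is an integral over the torus $|z_j|=\epsilon^j$, with $\epsilon$
small. It kills derivatives and can be computed degree by degree, so
$\Res^{o\sigma}=\Res^{o\sigma}\Res_\Delta$. A {\bf diagonal basis} is a set $OB$
of ordered bases such that the $\phi_\sigma$ and the $\Res^{o\sigma}$
($o\sigma\in OB$) are dual bases of $S_\Delta$ and $S_\Delta^*$. For such a set
and any linear map $A:S_\Delta\to\CO_\Delta$, we therefore have
\begin{equation}\label{diag}
\Tr_{S_\Delta}(\Res_\Delta A)=\sum_{o\sigma\in OB}\Res^{o\sigma}(A\phi_\sigma).
\end{equation}

\section{Eisenstein series}

From now on $V$ is a {\bf real} vector space of dimension $r$ with a lattice
$N$. Let $M\subset V^*$ be the dual lattice, and let $\Delta$ be a finite subset
of $M\setminus\{0\}$ spanning $V^*$. We apply Section 2 to $V_\C$. An
{\bf alcove} is a connected component of the complement in $V^*$ of all
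translates by $M$ of the real walls. We give $V^*/M$ volume $1$. The $n$-th
Fourier coefficient ($n\in N$) of an $M$-periodic function $u$ is
$\int_{V^*/M}u(t)e^{-2i\pi\langle t,n\rangle}dt$.

For $f\in R_\Delta$ and any $y\in V_\C$, set
\begin{equation}\label{series}
E(f)(t,y)=\sum_{n\in N,\ y+2i\pi n\ {\rm regular}}
e^{\langle t,y+2i\pi n\rangle}f(y+2i\pi n).
\end{equation}
The non-zero elements of $\alpha(y)+2i\pi\Z$ stay away from $0$, so the numbers
$f(y+2i\pi n)$ in this sum grow at most polynomially. Hence (\ref{series}) is a
generalized function of $t\in V^*$, and $E(Pf)=P(\partial_t)E(f)$ for every
polynomial $P$ on $V_\C$. Let $U_\Delta$ be the set of $y$ such that
$\alpha(y)\notin2i\pi\Z$ for all $\alpha\in\Delta$. For $y\in U_\Delta$ no term
is omitted, and (\ref{series}) is the {\bf Eisenstein series} of $f$.

For a basis $\sigma\subset\Delta$, let
$Q_\sigma=\sum_{\alpha\in\sigma}[0,1[\,\alpha$. Its volume $d_\sigma$ is the
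index in $M$ of the lattice generated by $\sigma$. Put
$$
F_\sigma(t,z)=\frac{\sum_{m\in M\cap(t-Q_\sigma)}e^{\langle m,z\rangle}}
{d_\sigma\prod_{\alpha\in\sigma}(1-e^{-\alpha(z)})}.
$$
The faces of $Q_\sigma$ lie in translates of walls. So $F_\sigma(t,z)$ is equal
to a fixed function $F_\sigma^{\mathfrak a}(z)$ for $t$ in an alcove
${\mathfrak a}$.

\begin{lemma}\label{simple}
For $z\in U_\Delta$, the function
$t\mapsto e^{-\langle t,z\rangle}F_\sigma(t,z)$ is $M$-periodic, with $n$-th
Fourier coefficient $\phi_\sigma(z+2i\pi n)$. In other words,
$E(\phi_\sigma)(t,z)=F_\sigma(t,z)$.
\end{lemma}

\begin{proof}
Apart from the denominator of $F_\sigma$, our function is the sum of the
$M$-translates of $1_{Q_\sigma}(t)e^{-\langle t,z\rangle}$. The $n$-th Fourier
coefficient of this sum is
$$
\int_{Q_\sigma}e^{-\langle t,z+2i\pi n\rangle}dt
=d_\sigma\prod_{\alpha\in\sigma}\frac{1-e^{-\alpha(z)}}{\alpha(z+2i\pi n)}.
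$$
\end{proof}

By linearity, for $\phi\in S_\Delta$ the series $E(\phi)(t,z)$ is a function of
$t$ which is constant on alcoves. We denote its value at a point $t$ of an
alcove by $E^t(\phi)(z)$. For any $y\in V_\C$, the formula for $F_\sigma$ shows
that $z\mapsto E^t(\phi)(y-z)$ lies in $\CO_\Delta$.

\begin{definition}
For $f\in R_\Delta$, $y\in V_\C$ and $t$ in an alcove, set
$$
T_y(f)(t)=\Tr_{S_\Delta}\Big(\phi\mapsto
\Res_\Delta\big(e^{\langle t,z\rangle}f(z)\,E^t(\phi)(y-z)\big)\Big),
$$
the residue being taken in the variable $z$.
\end{definition}

Inside an alcove, $t$ enters only through finitely many Taylor terms of
$e^{\langle t,z\rangle}$. Hence $T_y(f)$ is a polynomial on each alcove, and
there $T_y(Pf)=P(\partial_t)T_y(f)$ for every polynomial $P$. The function
$T_0(f)$ is the {\bf constant term} $CT(f)$ of \cite{BV2}.

\begin{proposition}\label{fourier}
The function $t\mapsto e^{-\langle t,y\rangle}T_y(f)(t)$ is $M$-periodic and
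bounded. Its $n$-th Fourier coefficient is $K_{y+2i\pi n}(f)$.
\end{proposition}

\begin{proof}
Let $D=\prod_{\alpha\in\Delta}\alpha$. For $\phi\in S_\Delta$, put
$$
h_\phi(t,z)=D(z)\,e^{-\langle t,y-z\rangle}E^t(\phi)(y-z).
$$
Our function is the trace of $\phi\mapsto\Res_\Delta(fh_\phi/D)$. By the formula
for $F_\sigma$, $h_\phi$ is periodic in $t$, and it is holomorphic and uniformly
bounded for $z$ in a small ball around $0$, independent of $t$. For regular $z$
in this ball we have $y-z\in U_\Delta$. So by Lemma \ref{simple} the $n$-th
Fourier coefficient of $h_\phi$ is $D(z)\phi(y+2i\pi n-z)$.

Now $\Res_\Delta(fh_\phi/D)$ is a fixed linear function of finitely many Taylor
coefficients of $h_\phi$ at $z=0$. By Cauchy's integral formula, these are
bounded in $t$, and taking them commutes with integration in $t$. Thus the
$n$-th Fourier coefficient of $\Res_\Delta(fh_\phi/D)$ is
$\Res_\Delta(f\phi^{y+2i\pi n})$. Take the trace.
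\end{proof}

\section{Witten series and Szenes formula}

\begin{theorem}\label{main}
For every $f\in R_\Delta$ and every $y\in V_\C$, we have on each alcove
$$
E(f)(t,y)=T_y(f)(t).
$$
In particular, $E(f)(t,y)$ is a polynomial in $t$ on each alcove.
\end{theorem}

Let $N_{reg}$ be the set of regular points of $N$. At $y=0$, the theorem
evaluates the Witten series:
$$
\sum_{n\in N_{reg}}e^{\langle t,2i\pi n\rangle}f(2i\pi n)=CT(f)(t).
$$
This is Theorem 27 of \cite{BV2}. For any diagonal basis $OB$ and
$t\in{\mathfrak a}$, formula (\ref{diag}) turns it into the formula of Szenes:
$$
\sum_{n\in N_{reg}}e^{\langle t,2i\pi n\rangle}f(2i\pi n)
=\sum_{o\sigma\in OB}\Res^{o\sigma}
\big(e^{\langle t,z\rangle}f(z)F_\sigma^{\mathfrak a}(-z)\big).
$$
For $y\in U_\Delta$, we get in the same way the kernel formula of \cite{BV2},
Theorem 19, with $F_\sigma^{\mathfrak a}(y-z)$ in place of
$F_\sigma^{\mathfrak a}(-z)$.

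\bigskip

\begin{proof}
First let $f=\phi_\kappa$ with $\kappa$ generating. By Proposition
\ref{fourier} and Theorem \ref{cauchy}, the $n$-th Fourier coefficient of
$e^{-\langle t,y\rangle}T_y(f)(t)$ is $f(y+2i\pi n)$ if $y+2i\pi n$ is regular,
and $0$ otherwise. These are the Fourier coefficients of
$e^{-\langle t,y\rangle}E(f)(t,y)$. So $E(f)(t,y)=T_y(f)(t)$ as generalized
functions on $V^*$.

An arbitrary $f\in R_\Delta$ can be written $P\phi_\kappa$ with $P$ a polynomial
and $\kappa$ generating, by enlarging its denominator. On each alcove, we then
have
$$
E(f)=P(\partial_t)E(\phi_\kappa)=P(\partial_t)T_y(\phi_\kappa)=T_y(f).
$$
\end{proof}

\end{document}
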